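\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\T}{\mathsf T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ymin}{y^{\min}_e}
\newcommand{\Lo}{L_{\rm open}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\braket}[2]{\langle #1\vert #2\rangle}
\newcommand{\mel}[3]{\langle #1\vert #2\vert #3\rangle}

\begin{document}

\title{Taking turns on the slow mode: exact speed limits of barrier-controlled relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temporarily raising kinetic barriers can bring a reversible system closer to equilibrium than leaving them all low. We prove that this advantage can grow exponentially with time, and we find the optimal exponent. For a schedule that must serve every initial state, the best relaxation rate is the mean of the $r$ slowest all-open rates. The integer $r$ depends only on the graph of the $N$ states: it is $1$ for a chain, $2$ for a ring, $N-2$ for any other bipartite network, and $N-1$ in all remaining cases. The limit holds at every time and for every barrier range. It is attained, up to a constant prefactor and with a bounded number of switches, once the range exceeds an explicit finite value. When $r=N-1$, gating can also place any given initial state exactly on the fastest mode in bounded time. The four cases reflect whether fermions hopping on the network have a sign problem. We also obtain the optimal rate for delaying relaxation, and a no-go theorem for shallow barriers.
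\end{abstract}

\maketitle

Must a relaxing system wait for its slowest mode? In a fixed landscape it must, unless its initial state happens to miss that mode, as in the strong Mpemba effect \cite{LuRaz,Klich}. Wang and Lu recently showed that scheduling the barriers, at fixed equilibrium and under detailed balance, can outperform the landscape with all barriers lowest \cite{WangLu}. In their six-state example, a numerically optimized schedule beats that all-open landscape by a factor of $130$ and the best static landscape they found by a factor of $7$. They also proved that such a gain requires noncommuting generators. Their gains are best-found values for prescribed initial states and horizons. This leaves open whether gating changes the relaxation \emph{rate}, what the best rate is, and whether the initial state must be known.

In this Letter we determine the optimal rate for an unknown initial state on every connected network with sufficiently deep gates. A few maneuvers of fixed duration permute the relaxation modes, so that each component of the residual takes only one turn on the slowest. The spectral gap is then replaced by a spectral mean. On any network with a branch point and an odd cycle, a known initial state can be made to relax at the \emph{largest} eigenvalue. Both rates come with matching bounds on all schedules.

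Other routes to fast relaxation use different resources. Precooling moves the equilibrium \cite{GalRaz}, and unitary preparation acts directly on the state \cite{BeatoTeza}. Adding a rotational drift to a Gaussian diffusion can raise its gap to the mean eigenvalue \cite{Hwang,Lelievre}. We borrow that idea of sharing the trace among the modes, but here detailed balance forbids the drift and no conductance may exceed its all-open value.

Three lines of work are closest to ours. First, switched linear consensus has been analyzed with the maximum principle \cite{Ron}. Second, censoring inequalities show that omitting updates cannot help a monotone system started from its top state \cite{PeresWinkler,FillKahn}, although it can help in other circumstances \cite{Holroyd}. Our bound for chains is of this known type. Third, Deng \emph{et al.} showed that autonomous barrier switching can beat every frozen allocation of a shared lowering budget \cite{Deng}. Their rate is capped by the gap of the averaged generator, whereas the rates below can exceed the gap of every admissible generator and of every average of them.

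\emph{Gated networks.---}
We use the model of Ref.~\cite{WangLu}. A connected simple graph has $N\ge3$ states with equilibrium weights $\pi_i>0$. Edge $e=\{i,j\}$ has rates $k_{i\leftarrow j}=\bar g_ey_e/\pi_j$, with $\bar g_e>0$ and an independent gate $y_e(t)\in[\ymin,1]$, where $0<\ymin<1$. The residual $q_i=(p_i-\pi_i)/\sqrt{\pi_i}$ has squared norm $\chi^2$ and obeys
\begin{equation}
\ket{\dot q}=-L[y]\ket q,\qquad L[y]=\sum_ey_eL_e,
\end{equation}
with $L_e=\bar g_e\ket{v_e}\bra{v_e}$ and $\ket{v_e}=\ket i/\sqrt{\pi_i}-\ket j/\sqrt{\pi_j}$. It lies in the space $V$ orthogonal to $\ket{\sqrt\pi}$, of dimension $n=N-1$. On $V$, the all-open generator $\Lo$ has rates $0<\gamma_1\le\dots\le\gamma_n$ and orthonormal modes $\ket{u_a}$. A schedule of duration $T$ has a propagator $U$ on $V$, and
\begin{equation}
\max_{p_0\ne\pi}\frac{\chi^2(T)}{\chi^2(0)}=\|U\|^2 .
\label{eq:blind}
\end{equation}
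We call the minimization of Eq.~\eqref{eq:blind} the \emph{blind} problem.

\emph{Why the gap appears to be the limit.---}
Since $L[y]\preceq\Lo$, every static landscape has $\|U\|\ge\e^{-\gamma_1T}$. A schedule can steer one known residual away from the slow mode, but it should then steer some other residual onto it. Noncommutativity does not tell us when this reasoning fails. Two edges meeting at state $i$ have $\braket{v_e}{v_f}=\pm1/\pi_i$ and never commute, so every network considered here meets the necessary condition of Ref.~\cite{WangLu}.

\emph{Yet the optimal rate is a spectral mean.---}
Call a network \emph{branched} if some state has at least three neighbors. A connected network that is not branched is a chain or a ring. Read $r$ from Table~\ref{tab:r} and define
\begin{equation}
\gamma_*=\frac{\gamma_1+\dots+\gamma_r}{r}.
\end{equation}
Let $\ell$ be the length of a shortest odd cycle, with $\ell=3$ if there is none, and set
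\begin{equation}
y_*=\frac{\bar g_{\min}}{N\gamma_n}\,\frac{\delta}{\ln(1/\delta)},\qquad
\delta=\frac{\pi_{\min}^{\ell}}{4N^2}.
\label{eq:threshold}
\end{equation}

\begin{table}[b]
\caption{\textbf{Topology fixes how many modes can share their rates.} Blind acceleration averages the $r$ slowest all-open rates. Blind delay averages the $\tilde r$ fastest all-high rates.}
\label{tab:r}
\begin{tabular}{lcc}
\toprule
Network & $r$ & $\tilde r$\\
\midrule
Chain & $1$ & $1$\\
Even ring & $2$ & $1$\\
Odd ring & $2$ & $2$\\
Branched, bipartite & $N-2$ & $1$\\
Branched, with an odd cycle & $N-1$ & $N-1$\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Theorem 1.} \emph{For every gate range, every schedule, and every $T$,}
\begin{equation}
\|U\|^2\ge\e^{-2\gamma_*T}.
\label{eq:lower}
\end{equation}
\emph{If all $\ymin\le y_*$, then for every $T$ there is a piecewise-constant schedule with}
\begin{equation}
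\|U\|^2\le C\,\e^{-2\gamma_*T}.
\label{eq:upper}
\end{equation}
\emph{The constant $C$, the number of switches, and the total time spent away from all-open are bounded independently of $T$.}

The optimal blind gain over the best static landscape is therefore $\e^{2(\gamma_*-\gamma_1)T}$ up to a constant. For $r=n$,
\begin{equation}
\gamma_*=\frac1{N-1}\sum_{e=\{i,j\}}\bar g_e\Big(\frac1{\pi_i}+\frac1{\pi_j}\Big),
\end{equation}
which stays finite when a bottleneck drives $\gamma_1$ to zero. Similarly, a square lattice of side $m$ with unit rates has $\gamma_1=O(m^{-2})$, while $\gamma_*\to4$. Bottlenecks and system size are paid for in $C$ and $y_*$.

The schedule alternates $r$ all-open waits with $r-1$ copies of one maneuver $R$ of duration $\tau$:
\begin{equation}
U=\e^{-t\Lo}\big(R\,\e^{-t\Lo}\big)^{r-1},\quad T=rt+(r-1)\tau .
\label{eq:schedule}
\end{equation}
On a branched network, $R$ shifts the modes cyclically, $u_1\to u_2\to\dots\to u_r\to\pm u_1$, up to a common factor. The argument for the gap was right that some residual always occupies the slow mode. It overlooked that a different residual can do so during each wait.

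\emph{Exchange as the resource.---}
To move amplitude from mode $k$ to mode $k+1$, a schedule must bring the determinant
\begin{equation}
\det\big[\mel{u_a}{U}{u_b}\big]_{a,b\le k}
\label{eq:minor}
\end{equation}
to zero. This determinant is the imaginary-time return amplitude of $k+1$ free fermions that hop on the network and fill the levels $\sqrt\pi,u_1,\dots,u_k$. It can vanish only if hopping can produce an odd permutation of the particles.

On a chain the particles cannot pass each other \cite{KarlinMcGregor}. On a ring they can only circulate, which is an even permutation for three particles. On a bipartite graph with a single vacancy, the vacancy needs an even number of steps to return. These obstructions occur at $k=1$, $2$, and $N-2$, the values in Table~\ref{tab:r}. End Matter A turns each of them into the bound \eqref{eq:lower}.

Conversely, two vacancies allow an exchange at a branch point, and one vacancy allows an odd permutation around an odd cycle. These are the parity rules of sliding puzzles on graphs \cite{Wilson,Kornhauser}, which have also been applied to itinerant ferromagnetism \cite{Bobrow}. End Matter B realizes each exchange as an explicit loop of gate settings. End Matter C and D assemble the loops into $R$.

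\emph{Every state can reach the fastest mode.---}
The case $r=n$ comprises the triangle and all branched networks with an odd cycle. There the control over the shape of the residual is complete.

\textbf{Theorem 2.} \emph{Let $r=n$ and all $\ymin\le y_*$. Every linear map of $V$ with positive determinant is a positive multiple of the propagator of a finite schedule. There is a time $\tau_0$ such that, for every $p_0\ne\pi$ and every $T$,}
\begin{equation}
\e^{-2\gamma_nT}\le\inf_{y(\cdot)}\frac{\chi^2(T)}{\chi^2(0)}\le\e^{-2\gamma_n(T-\tau_0)} .
\label{eq:known}
\end{equation}
\emph{If the initial residual is known only to lie in a given $d$-dimensional subspace, the optimal rate is the mean of the $d$ largest $\gamma_a$.}

For comparison, Jensen's inequality limits every static landscape to $\chi^2(T)\ge\chi^2(0)\e^{-2\rho_0T}$, where $\rho_0=\mel{q_0}{\Lo}{q_0}/\braket{q_0}{q_0}$. The gain over the best static landscape thus grows exponentially for \emph{every} initial state outside the fastest eigenspace. The last statement of the theorem gives the value of information: the rate falls from $\gamma_n$ to $\gamma_*$ as $d$ increases from $1$ to $n$.

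When $r<n$, the determinant \eqref{eq:minor} with $k=r$ stays positive, so complete control is impossible. Any known initial state can still be made to relax at a rate of at least $\gamma_r$ (End Matter D).

\emph{How high must the barriers go?---}
Equation~\eqref{eq:threshold} asks for a barrier excursion of $k_{\rm B}T_{\rm bath}\ln(1/y_*)$. At fixed $\ell$, this is logarithmic in $N$, $1/\pi_{\min}$, and $\gamma_n/\bar g_{\min}$. The estimate is conservative. On a complete graph, with $\kappa_e=\bar g_e/(\pi_i\pi_j)$, both theorems already hold when
\begin{equation}
\max_e\ymin\kappa_e<\min_e\kappa_e .
\label{eq:complete}
\end{equation}
Some threshold is unavoidable, however. On any network, if
\begin{equation}
\ymin\ge\gamma_1/\gamma_2\quad\text{for all }e,
\label{eq:nogo}
\end{equation}
then all-open solves the blind problem exactly at every $T$ (End Matter A). This no-go theorem applies even though the generators do not commute.

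\emph{A solvable triangle.---}
Take three states of equal energy, with open rates $4$ on edge $12$ and $1$ on edges $13$ and $23$. Let $\ymin=0.05$, the gate range used for acceleration in Ref.~\cite{WangLu}. The modes are $(1,1,-2)$ and $(1,-1,0)$, with $\gamma_1=3$ and $\gamma_2=9$. Start exactly on the slow mode. Then $\rho_0=3$, and the best static landscape is all-open.

Open one unit-rate edge and set the other two rates to $1/4$. Apart from a common factor $\e^{-3t/4}$, this only multiplies the difference across the open edge by $\e^{-3t/2}$. Do so on edge $13$ for a time $\frac23\ln6$ and then on edge $23$ for a time $\frac23\ln7$. Without the common factor,
\begin{equation}
(1,1,-2)\to\big(-\tfrac14,1,-\tfrac34\big)\to\big(-\tfrac14,\tfrac14,0\big).
\end{equation}
After $\tau=\frac23\ln42$ the slow mode has become the fast mode, and $\chi^2$ has fallen by $48\times42=2016$. Opening all gates then gives, for $T\ge\tau$,
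\begin{equation}
\frac{\chi^2_{\text{best static}}(T)}{\chi^2_{\rm gated}(T)}=2016\Big(\frac{\e^{T}}{42}\Big)^{12}.
\end{equation}
Placing the same two strokes at the midpoint of the run gives every initial state a rate of at least $\gamma_*=6$.

\emph{The reverse problem.---}
To preserve an unknown state, one maximizes $\min_{p_0}\chi^2(T)/\chi^2(0)$. Let $\tilde\gamma_1\le\dots\le\tilde\gamma_n$ be the rates of the all-high landscape $y_e=\ymin$. Let $\tilde\gamma_*$ be the mean of the $\tilde r$ largest, with $\tilde r$ from Table~\ref{tab:r}.

\textbf{Theorem 3.} \emph{Every schedule has $\min_{p_0}\chi^2(T)/\chi^2(0)\le\e^{-2\tilde\gamma_*T}$. If all $\ymin\le y_*$, this bound is attained up to a factor independent of $T$.}

Keeping all barriers high is thus exactly optimal on bipartite networks. With an odd cycle, it loses by a factor of order $\e^{2(\tilde\gamma_n-\tilde\gamma_*)T}$.

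\emph{Free energy and outlook.---}
The excess free energy is $k_{\rm B}T_{\rm bath}D_{\rm KL}$, and $\frac12\pi_{\min}\chi^2\le D_{\rm KL}\le\chi^2$ by the inequalities of Pinsker and Jensen. All the optimal rates above therefore apply to it as well. The accounting of Ref.~\cite{WangLu} is unchanged: within the Markov description the gates do no work, and the total dissipation is fixed by the initial state.

Our results fix exponents and leave the optimal prefactors open. We have no explicit general bound on the maneuver time, so the exponential gain may set in only when the residual is already small. We also do not claim that the six-state example of Ref.~\cite{WangLu} meets our sufficient threshold. The sharp threshold, and the optimal rate for a known state when $r<n$, remain to be found.

Exact cancellation needs exact timing, but an exponential advantage does not. Repeating a blind schedule of period $T_0$ gives a rate of at least $\gamma_*-(\ln C)/(2T_0)$. The norm per period depends continuously on the schedule, so any rate below $\gamma_*$ survives sufficiently small control errors.

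\paragraph*{Data availability.---}
All results are analytical. No data or code were generated.

\section*{End Matter}

We write $\wedge^kA$ for the action of a matrix $A$ on antisymmetric $k$-fold products. Its entries are the $k\times k$ minors of $A$, and its norm is the product $s_1\cdots s_k$ of the $k$ largest singular values of $A$.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\theHequation}{A\arabic{equation}}
\paragraph*{A. Speed limits and the no-go theorem.---}
Let $H(t)$ be real symmetric with nonpositive off-diagonal entries, and let $\omega$ be a unit vector with positive entries. The solution of $\dot\psi=-H\psi$, $\psi(0)=\omega$, stays positive. Using the logarithmic functional of Donsker and Varadhan \cite{DV},
\begin{align}
\frac{\dd}{\dd t}\sum_I\omega_I^2\ln\frac{\psi_I}{\omega_I}
&=\sum_{I<J}|H_{IJ}|\Big(\omega_I^2\frac{\psi_J}{\psi_I}+\omega_J^2\frac{\psi_I}{\psi_J}\Big)\nonumber\\
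&\quad-\sum_IH_{II}\omega_I^2\ \ge\ -\mel\omega H\omega ,
\end{align}
because each bracket is at least $2\omega_I\omega_J$. Since $\braket\omega\psi=\sum_I\omega_I^2(\psi_I/\omega_I)$, concavity of the logarithm gives
\begin{equation}
\braket{\omega}{\psi(T)}\ge\exp\Big[-\int_0^T\mel\omega{H(t)}\omega\,\dd t\Big].
\label{eq:jensen}
\end{equation}

Now let $H[y]$ be the Hamiltonian of $k+1$ free fermions on the $N$ sites, with one-particle matrix $L[y]$. A hop from $j$ to $i$ has amplitude $L_{ij}<0$, times $-1$ for each occupied site numbered between $i$ and $j$. In four cases a fixed choice of basis signs makes all off-diagonal entries nonpositive for every $y$.

(i) On a chain numbered in order, no hop passes an occupied site.

(ii) On a ring with $k$ even, a hop across the closing edge passes $k$ particles, and the other hops pass none.

(iii) For $k=N-2$, the one-vacancy basis gives $H=(\tr L)I-L$. If the graph is bipartite, reversing the basis signs on one sublattice makes every hop negative.

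(iv) For $k=N-1$, $H$ is the number $\tr L$.

Hops connect all configurations of identical particles on a connected graph. By the Perron--Frobenius theorem, the all-open ground state $\omega=\pm\sqrt\pi\wedge u_1\wedge\dots\wedge u_k$ therefore has positive entries in each case. The dynamics fixes $\sqrt\pi$ and preserves $V$, so Eq.~\eqref{eq:jensen} becomes
\begin{align}
s_1\cdots s_k&\ge\det\big[\mel{u_a}U{u_b}\big]_{a,b\le k}\nonumber\\
&\ge\exp\Big[-\int_0^T\sum_{a\le k}\mel{u_a}{L[y]}{u_a}\,\dd t\Big].
\label{eq:volume}
\end{align}
The value $k=r$ always falls under (i)--(iv). With $L[y]\preceq\Lo$ and $\|U\|^r\ge s_1\cdots s_r$, we obtain Eq.~\eqref{eq:lower}.

Equation~\eqref{eq:volume} holds equally for the all-high modes $\tilde u_a$. Take $k=n-\tilde r$, which is zero or falls under (ii) or (iii). Dividing $\det U=\exp(-\int\tr L\,\dd t)$ by that inequality gives
\begin{equation}
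s_n^{\tilde r}\le\exp\Big[-\int_0^T\sum_{a>k}\mel{\tilde u_a}{L[y]}{\tilde u_a}\dd t\Big]\le\e^{-\tilde r\tilde\gamma_*T}.
\end{equation}
As $\min_{p_0}\chi^2(T)/\chi^2(0)=s_n^2$, this is the bound in Theorem 3.

For Theorem 2, the volume element of a propagated $d$-dimensional subspace, with orthogonal projector $P(t)$, shrinks at the rate $\tr(PL[y])$. This is at most the sum of the $d$ largest $\gamma_a$. Hence some initial residual in the subspace decays no faster than their mean. The case $d=1$ is the left side of Eq.~\eqref{eq:known}.

Finally, assume Eq.~\eqref{eq:nogo}, so that $L[y]\succeq(\gamma_1/\gamma_2)\Lo$. Split $q=a+b$ with $a\parallel u_1$ and $b\perp u_1$, and let $Z=\|a\|^2-\|b\|^2$. The cross terms cancel, leaving
\begin{equation}
\dot Z=-2\mel a{L[y]}a+2\mel b{L[y]}b\ge-2\gamma_1Z .
\end{equation}
For $q_0\parallel u_1$ this gives $\chi^2(T)\ge Z(T)\ge\chi^2(0)\e^{-2\gamma_1T}$. Thus $\|U\|\ge\e^{-\gamma_1T}$, the all-open value.

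\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}
\renewcommand{\theHequation}{B\arabic{equation}}
\paragraph*{B. Exchange loops.---}
Call a propagator $M$ a \emph{$k$-exchange} if $\wedge^kM$ has a simple negative eigenvalue that strictly exceeds all others in modulus. Assuming all $\ymin\le y_*$, we construct one for $1\le k\le N-3$ on a branched network, for $k=1$ on a ring, and for $k=N-2$ whenever there is an odd cycle. This covers every $k<r$.

Let $F$ be a spanning forest with $k+1$ components. Let $P_F$ be the orthogonal projector in $V$ onto residuals for which $q_i/\sqrt{\pi_i}$ is constant on each component. It has rank $k$, so $\wedge^kP_F=\ket{\omega_F}\bra{\omega_F}$ for a unit vector $\omega_F$. For a closed sequence $F_1,\dots,F_m,F_{m+1}=F_1$,
\begin{align}
\wedge^k(P_{F_1}P_{F_m}\cdots P_{F_1})&=\theta\,\ket{\omega_{F_1}}\bra{\omega_{F_1}},\nonumber\\
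\theta&=\prod_{j=1}^m\braket{\omega_{F_{j+1}}}{\omega_{F_j}} .
\label{eq:loop}
\end{align}
The number $\theta$ does not depend on the signs chosen for the $\omega_F$. We first make it negative.

\emph{Branch point.} Extend three edges $e_1,e_2,e_3$ at one state to a spanning tree, and let $F_0$ consist of $N-k-3$ of its other $N-4$ edges. Put $F'=F_0\cup\{e_1,e_2,e_3\}$ and $F_j=F'\setminus\{e_j\}$. Let $\mathcal B$ be the component of $F'$ containing the three edges, and $\mathcal B_j$ the branch cut off by removing $e_j$. Denote their equilibrium weights by $w$ and $w_j$. The range of $P_{F_j}$ is the orthogonal sum of the range of $P_{F'}$ and the line through
\[
f_j=\sqrt\pi\,\big(1_{\mathcal B_j}-\tfrac{w_j}{w}1_{\mathcal B}\big),
\]
where the product is taken entrywise. The branches are disjoint, so $\braket{f_i}{f_j}=w_j\delta_{ij}-w_iw_j/w$. Therefore
\begin{equation}
\theta=-\prod_{j=1}^3\frac{w_j}{w-w_j}.
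\label{eq:tripod}
\end{equation}

\emph{Ring.} Divide the ring into three arcs $\mathcal B_j$, and let $F_j$ omit the two edges leaving $\mathcal B_j$. The same calculation gives Eq.~\eqref{eq:tripod} with $k=1$ and $w=1$.

\emph{Odd cycle.} Let $F_j$ contain only the $j$th edge $e_j$ of a cycle of odd length $\ell$. The range of $P_{F_j}$ is the hyperplane normal to $v_{e_j}$, and the overlaps in Eq.~\eqref{eq:loop} are those of the unit normals. Orient the edges along the cycle. Consecutive edges meeting at $i$ then have $\braket{v_e}{v_f}=-1/\pi_i$, so
\begin{equation}
\theta=-\prod_{\{i,j\}\in\text{cycle}}\frac{\sqrt{\pi_i\pi_j}}{\pi_i+\pi_j}.
\end{equation}
In all three cases $\theta\le-\pi_{\min}^\ell$ and $m\le N$.

We now replace each projector by an admissible stroke: open $F$ and close all other gates for a time $t_0=(N/\bar g_{\min})\ln(1/\delta)$. Write $L_F=\sum_{e\in F}L_e$. If $P_Fq=0$, then $\xi_i=q_i/\sqrt{\pi_i}$ has zero $\pi$-mean on each component. The Cauchy--Schwarz inequality along paths in $F$ gives
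\begin{equation}
\|q\|^2\le\max_i\xi_i^2\le N\!\!\sum_{\{i,j\}\in F}\!\!(\xi_i-\xi_j)^2\le\frac{N\mel q{L_F}q}{\bar g_{\min}}.
\end{equation}
Hence $\|\e^{-t_0L_F}-P_F\|\le\delta$. The closed gates add to $L_F$ a positive-semidefinite operator of norm at most $y_*\gamma_n$. By Duhamel's formula, this changes the stroke by at most $y_*\gamma_nt_0=\delta$.

All factors are contractions, and contractions obey $\|\wedge^kA-\wedge^kB\|\le k\|A-B\|$. For the product $M$ of the $m+1$ strokes, $\wedge^kM$ thus differs from Eq.~\eqref{eq:loop} by at most
\begin{equation}
2k(m+1)\delta<2N^2\delta\le|\theta|/2 .
\end{equation}
The unperturbed matrix is symmetric, with one eigenvalue $\theta$ and all others zero. By the Bauer--Fike theorem and continuity, exactly one eigenvalue lies in the open disk of radius $|\theta|/2$ about $\theta$, and the rest have modulus below $|\theta|/2$. That eigenvalue is real, since the matrix is real. So $M$ is a $k$-exchange.

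\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}
\renewcommand{\theHequation}{C\arabic{equation}}
\paragraph*{C. From exchanges to mode permutations.---}
The theory of matrix semigroups identifies invariant cones in exterior powers as the obstructions to controllability \cite{SanMartin,Castelani}. The argument below follows ideas from that theory. We give it in full because we also need the bipartite case, where one obstruction remains.

Let $S$ consist of all positive multiples of propagators of finite piecewise-constant schedules. It contains $I$, is closed under products, and is path connected. Reversing a schedule shows that it is closed under transposition. Its interior $S^\circ$ satisfies $SS^\circ S\subset S^\circ$. We prove the following statement, with $W=\operatorname{span}(u_1,\dots,u_r)$.

\textbf{Lemma.} \emph{On a branched network or a triangle with all $\ymin\le y_*$, every linear map of $W$ with positive determinant is the restriction of an element of $S$ that preserves $W$.}

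Steps 1 and 2 apply to every network.

\emph{Step 1: $S^\circ$ is nonempty and connected.} The Lie algebra generated by the admissible $L[y]$ contains each projector $Q=\ket c\bra c$, where $c$ is a normalized edge vector. With any $X$, it also contains
\[
\tfrac12\big([Q,[Q,X]]-[Q,X]\big)=(I-Q)XQ .
\]
For $X=\ket a\bra b$ this equals $\braket bc(\ket a\bra c-\braket ca Q)$. So if the algebra contains $\ket a\bra b$ and edges $b,c$ are adjacent, it contains $\ket a\bra c$. Starting from $b=a$ and using connectivity, we obtain $\ket a\bra c$ for all pairs of edges. These span all operators on $V$.

Krener's theorem \cite{Krener} states that if a family of smooth vector fields has full Lie rank on a $D$-dimensional manifold, then the points reachable with at most $D$ forward arcs, within any prescribed positive time, contain an open set. Thus $S^\circ$ has elements arbitrarily close to $I$. It is connected, because any $A,B\in S^\circ$ are both joined to $AB$ within $S^\circ$.

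\emph{Step 2: a $k$-exchange makes a minor vanish.} Let $\phi$ and $\psi$ be nonzero wedge products of $k$ vectors. Let $\mu<0$ be the dominant eigenvalue of $\wedge^kM$, with spectral projector $\ket\rho\bra\lambda$. As $j\to\infty$,
\begin{multline}
\mu^{-j}\mel\phi{\wedge^k(A'M^jA)}\psi\\
\to\mel\phi{\wedge^kA'}\rho\,\mel\lambda{\wedge^kA}\psi .
\end{multline}
The two factors are nonzero polynomials in $A'$ and $A$, since wedge products span the space. We can therefore choose $A,A'\in S^\circ$ at which neither vanishes. Taking $j$ large, even and odd, shows that $\mel\phi{\wedge^kR}\psi$ takes both signs on $S^\circ$. By Step 1 it vanishes at some $R\in S^\circ$.

This applies to the leading $k\times k$ minor $\Delta_k(R)$ in any basis. The leading minors are distinct irreducible polynomials, so each set $\{\Delta_k=\Delta_j=0\}$ with $j\ne k$ has codimension at least two. Removing these sets leaves $S^\circ$ connected. Hence we can choose $R\in S^\circ$ with $\Delta_k(R)=0$ and all other leading minors nonzero.

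\emph{Step 3: an adapted basis.} We find $h\in S^\circ$ with eigenvalues $\mu_1>\dots>\mu_n>0$ whose first $r$ eigenvectors span $W$. If $r=n$, begin with any $h_0\in S^\circ$.

If $r=n-1$, the graph is bipartite. Reversing signs on one sublattice makes $\Lo$ a nonnegative irreducible matrix. So $\gamma_n$ is simple, $u_n$ alternates in sign, and $\braket{v_e}{u_n}\ne0$ for every edge. At a uniform interior setting $y_e=c$, the map $y\mapsto\e^{L[y]}u_n$ has partial derivatives
\begin{equation}
\bar g_e\braket{v_e}{u_n}\Big(\int_0^1\e^{c[(1-s)\Lo+s\gamma_n]}\dd s\Big)\ket{v_e}.
\end{equation}
The integral is positive definite, so these derivatives span $V$. The image therefore contains a neighborhood of $\e^{c\gamma_n}u_n$. For $g_0\in S^\circ$ close to $I$, there is then an admissible $y$ with $\e^{-L[y]}g_0u_n=\e^{-c\gamma_n}u_n$. The transpose $g=(\e^{-L[y]}g_0)^\T$ lies in $S^\circ$ and preserves $W$. Set $h_0=\e^{-t\Lo}g$. Its eigenvalues on $W$ have modulus at least $\|g^{-1}\|^{-1}\e^{-\gamma_{n-1}t}$. For large $t$ this exceeds the remaining eigenvalue, $\e^{-(t+c)\gamma_n}$.

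In either case, perturb the $W$ block of $h_0$ so that it is diagonalizable and each eigenvalue is a positive number times a root of unity. A suitable power is diagonalizable with positive eigenvalues. A second small perturbation of that block separates them. These operations stay within $S^\circ$ and give $h$.

\emph{Step 4: exact transpositions.} Work in the eigenbasis of $h$, fix $k<r$, and take $R$ from Step 2. The Bruhat decomposition gives $R=X\sigma DY$. Here $X$ and $Y$ are unit lower and upper triangular, $D$ is diagonal, and $\sigma$ is a permutation matrix. The leading minors of $R$ equal those of $\sigma D$, which forces $\sigma$ to be the transposition $(k,k+1)$.

By the ordering of the $\mu_a$, both $X_j=h^jXh^{-j}$ and $Y_j=h^{-j}Yh^j$ tend to $I$. For large $j$, the matrices $hX_j^{-1}$ and $Y_j^{-1}h$ therefore lie in $S^\circ$. So does
\begin{equation}
(hX_j^{-1})\,h^jRh^j\,(Y_j^{-1}h)=h^{j+1}\sigma Dh^{j+1},
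\end{equation}
which is $\sigma$ times a diagonal matrix.

Multiply these elements for $k=1,\dots,r-1$. The product permutes the first $r$ basis directions in a single cycle, so its $2r$th power is a positive scalar on $W$. After rescaling, $S^\circ$ contains an element equal to the identity on $W$. The restrictions to $W$ of the $W$-preserving elements of $S$ thus form a semigroup containing a neighborhood of the identity. Products from such a neighborhood exhaust the connected group of maps with positive determinant. This proves the Lemma.

On a complete graph obeying Eq.~\eqref{eq:complete} there is a shorter proof. Choose $\kappa$ strictly between the two sides. The setting $y_e=\kappa/\kappa_e$ is interior and gives $L[y]=\kappa I$ on $V$. Varying one gate in either direction shows that $\e^{sL_e}\in S$ for all real $s$. By the Lie algebra found in Step 1, these generate all maps with positive determinant.

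\paragraph*{D. Attaining the rates.---}
\emph{Theorem 1.} On a chain, use all-open. On a ring, Step 2 supplies a propagator with $\mel{u_1}R{u_1}=0$. On a branched network, the Lemma supplies a propagator $R$ that preserves $W$ and acts there as a multiple of the cyclic shift, with one sign chosen to make the determinant positive.

Expand Eq.~\eqref{eq:schedule} over the modes $a_1,\dots,a_r$ occupied during the waits. Since $\|R\|\le1$, each of the $n^r$ terms has norm at most $\exp(-t\sum_j\gamma_{a_j})$. On a ring, the sequence $(1,1)$ is absent. On a branched network, a contributing sequence follows the cyclic shift once it enters $W$, so it visits no mode of $W$ twice. In both cases $\sum_j\gamma_{a_j}\ge r\gamma_*$. This proves Eq.~\eqref{eq:upper} with
\[
C=n^{2r}\e^{2(r-1)\gamma_*\tau}.
\]
For $T<(r-1)\tau$ the same bound follows from $\|U\|\le1$.

\emph{Theorem 2.} The first statement is the Lemma with $W=V$. By Krener's theorem, there is an open set $\mathcal O$ of propagators with bounded duration and a bounded number of stages. Fix $g_0\in\mathcal O$. For any rotation $g$ we have $gg_0^{-1}\in S$, so the neighborhood $gg_0^{-1}\mathcal O$ of $g$ is realized, up to scale, in bounded time. Finitely many such neighborhoods cover the compact rotation group, which gives a uniform time $\tau_0$. Rotating $q_0$ onto $u_n$ and then opening all gates proves the right side of Eq.~\eqref{eq:known}; for $T<\tau_0$ it is trivial. For a $d$-dimensional subspace, rotate it onto the $d$ fastest modes and shift those cyclically between $d$ equal waits.

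For $r<n$, the rate $\gamma_r$ is reached from a known $q_0$ as follows. On a chain, use all-open. On a ring, use Step 2 with $\phi=u_1$ and $\psi=q_0$. On a branched bipartite network, transposing the Lemma gives, for any rotation $O$ of $W$, a propagator with $P_WR\propto OP_W$, where $P_W$ projects orthogonally onto $W$. Choose $O$ to align $P_Wq_0$ with $u_r$. In each case, finish with all gates open.

\emph{Theorem 3.} For $\tilde r=1$, use all-high. For $\tilde r=n$, shift the all-high modes cyclically between $n$ equal all-high waits of length $t$. The propagator is then an orthogonal matrix times a fixed multiple of $\e^{-n\tilde\gamma_*t}$. On an odd ring, the $(N-2)$-exchange and Step 2 give a propagator with $\Delta_{n-1}(R)=0$ in the all-high eigenbasis. By Cramer's rule, $\mel{\tilde u_n}{R^{-1}}{\tilde u_n}=0$. Place $R$ between two all-high waits of length $t$. Every entry of $U^{-1}$ is then at most $\|R^{-1}\|\e^{(\tilde\gamma_{n-1}+\tilde\gamma_n)t}$ in modulus, which gives the rate $\tilde\gamma_*$.

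\end{document}
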